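\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Zplus}{\mathbb{Z}_+}
\newcommand{\asta}{\mathcal{A}}
\newcommand{\BCP}{\mathrm{BCP}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\|\mathcal{L}(W)-\BCP\|_{TV}}
\newcommand{\qed}{\hfill\ensuremath{\Box}}
\newcommand{\Proof}{\noindent\textbf{Proof. }}
\newcommand{\Proofof}[1]{\noindent\textbf{Proof of #1. }}

\title{On Total Variation Bounds for\\ Binomial Convoluted Poisson Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
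\noindent
Upadhye, \v Cekanavi\v cius and Vellaisamy gave two total variation bounds for the approximation of a sum of dependent indicators by the convolution of a binomial and a Poisson distribution. In this paper, both bounds are derived, with smaller constants, from one elementary inequality for power series and a few polynomial identities. The proofs use no outside results. The bounds are stated in the form that the original arguments support. This form differs from the printed one in two smoothness coefficients and one numerical factor, and the two forms are compared. The Stein operator for compound distributions of Panjer type is recovered along the way.

\vspace*{.4cm}\noindent\emph{Keywords:} Binomial distribution, dependent indicators, generating function, perturbation, Stein's method, total variation norm.

\vspace*{.2cm}\noindent\emph{MSC 2020 Subject Classification:} Primary 60F05; Secondary 62E17.
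\end{abstract}

\section{Introduction}

Stein's method converts a recurrence for the probabilities of a distribution into error bounds for approximation by that distribution; see Barbour {\it et al.}~(1992) and Ross (2011). The basic estimates for the Poisson and binomial laws are due to Barbour and Eagleson (1983) and Ehm (1991), and Brown and Xia (2001) treat general birth-death operators. The perturbation technique of Barbour and Xia (1999) and Barbour {\it et al.}~(2007) transfers these estimates to neighbouring distributions.

Upadhye, \v Cekanavi\v cius and Vellaisamy (2017), cited below as UCV with the numbering of the arXiv version, obtained Stein operators from probability generating functions ($PGF$'s). Their Theorem 2.6 gives an operator for compound distributions. Their main approximation results, Theorems 4.1 and 4.4, bound the distance between a sum of possibly dependent indicators and a binomial convoluted Poisson ($\BCP$) law. The technique has since been used by Kumar and Upadhye (2016), Su {\it et al.}~(2022) and Su and Wang (2023). We know of no shorter proof of the two bounds in the literature.

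Let us recall the usual procedure for random variables (rvs) on $\Zplus=\{0,1,2,\dots\}$. To compare $W$ with $Y$, one first finds an operator $\asta$ with $\EE(\asta g)(Y)=0$. One then solves $\asta g=f-\EE f(Y)$, and finally estimates $\EE(\asta g)(W)$ through $\Delta g(j)=g(j+1)-g(j)$. In UCV, the $PGF$ serves only the first step. The second is delegated to the perturbation theorem of Barbour {\it et al.}~(2007). The third requires Newton's expansion, the summation of several series, and a long chain of conditional expectation and covariance estimates.

Here we keep to generating functions throughout. The difference of the two $PGF$'s satisfies a first order differential equation, and its norm is bounded by the norm of the right-hand side. The perturbation is one term of that right-hand side and is absorbed, so the perturbed Stein equation never has to be solved. The remaining terms come from multiplying out two small polynomials. The general devices are familiar: norm calculations with convolutions go back to Le Cam (1960), and differential equations for transforms were used by Tikhomirov (1980). Our contribution is the resulting short proof.

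One qualification is needed. The proofs in UCV use the smoothness of certain \emph{conditional} laws, while the coefficients $d_1$ and $d_2$ in the statements are printed for unconditional laws. Also, $d_2$ is printed with a first difference where a second is used, and a factor $2$ is lost in one term of their Theorem 4.4. With these slips corrected, we prove both theorems for arbitrary dependence, under weaker hypotheses and with smaller constants. For the unconditional coefficients, which the original arguments do not cover, we obtain the printed inequalities only under an extra condition on the success probabilities or with a larger constant. We do not settle whether they hold in general. The details are in Corollary \ref{cor} and Remarks \ref{remP} and \ref{remB}.

The rest of the paper runs as follows. Section \ref{Sop} sets up the calculus of $PGF$'s and derives the operators. Section \ref{Sineq} proves the basic inequality. Section \ref{Sind} applies it to sums of indicators, first as a Poisson perturbation and then as a binomial one.

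\section{Stein Operators from Generating Functions}\label{Sop}

\subsection{The Basic Calculus}

Put $u=z-1$. For a power series $A=\sum_{j\geqslant0}A_jz^j$ and a bounded function $g$ on $\Zplus$, let
\[
\norm{A}=\sum_{j\geqslant 0}|A_j|,\qquad \pair{A}{g}=\sum_{j\geqslant0}A_j\,g(j+1).
\]
Then $\norm{AB}\leqslant\norm A\norm B$, $\norm u=2$ and $\pair{uA}{g}=\pair{A}{\Delta g}$. If $G_X$ denotes the $PGF$ of an rv $X$ with finite mean, then
\[
\pair{G_X}{g}=\EE g(X+1),\qquad \pair{G_X'}{g}=\EE Xg(X),\qquad \norm{G_X-G_Y}=\norm{\mathcal L(X)-\mathcal L(Y)}_{TV}.
\]
We need two estimates:
\begin{equation}
\Big\|\frac1{1+pu}\Big\|=\frac1{1-2p}\quad(0\leqslant p<1/2),\qquad
\Big\|\frac{G_X-G_Y}{u}\Big\|\leqslant\EE|X-Y|. \label{two}
\end{equation}
The first is a geometric series. The second holds for any coupling of $X$ and $Y$, because $(z^x-z^y)/u$ is, up to sign, a sum of $|x-y|$ powers of $z$.

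\subsection{The Convolution of Binomial and Poisson Laws}

Let $Y$ have the distribution $\BCP=Bi(M,p)*P(\alpha)$, and put $q=1-p$ and $\lambda=Mp+\alpha$. Its $PGF$ is $G=(1+pu)^Me^{\alpha u}$. Since $G'/G=\alpha+Mp/(1+pu)$, we have
\begin{align}
G'-\lambda G&=-\frac{Mp^2u}{1+pu}\,G,\label{odeP}\\
(1+pu)G'-\lambda G&=\alpha pu\,G.\label{odeB}
\end{align}
Pairing these equations with $g$ gives the two Stein operators in Proposition 2.2 of UCV (the first for $p<1/2$). We shall work with the equations themselves.

\subsection{Compound Distributions}

The next result is Theorem 2.6 of UCV. It is not needed later. Its proof is the classical $PGF$ derivation of the recursion of Panjer (1981), paired with $g$; see also Hess {\it et al.}~(2002).

\begin{theorem}
Let $\mu_k=P(N=k)$ satisfy $(k+1)\mu_{k+1}=(a+bk)\mu_k$ for $k\in\Zplus$. Let $X,X_1,X_2,\dots$ be iid, independent of $N$, with $P(X=l)=\nu_l$ for $l\in\Zplus$. Suppose that $S=X_1+\dots+X_N$ has finite mean. Then $\EE(\asta g)(S)=0$ for all bounded $g$, where
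\[
(\asta g)(j)=\sum_{l\geqslant1}(al+bj)g(j+l)\nu_l-(1-b\nu_0)jg(j).
\]
\end{theorem}

\Proof The case $S\equiv0$ is trivial, so we may assume that $0<\EE X<\infty$. The recursion says that $G_N'(s)=aG_N(s)+bsG_N'(s)$. As $G_S=G_N\circ G_X$, the chain rule gives $G_S'=aG_X'G_S+bG_XG_S'$. Pairing with $g$, we get $\EE Sg(S)=\EE(aX+bS)g(S+X)$. Now separate the event $X=0$. \qed

\section{An Inequality for Perturbed Equations}\label{Sineq}

The following lemma replaces both the bounds on Stein solutions and the perturbation theorem quoted in UCV. The value $r=0$ corresponds to the Poisson operator and $r=p$ to the binomial one.

\begin{lemma}\label{lem}
Let $\lambda>0$ and $0\leqslant r<1$, and let $T\geqslant1$ be an integer with $rT\leqslant\lambda$. Suppose that $H=\sum h_jz^j$ and $R$ are real power series of finite norm such that
\[
H(1)=0,\qquad (1+ru)H'-\lambda H=uR.
\]
Then
\[
\norm H\leqslant\frac{2\norm R}{(1-r)\lambda}+2\sum_{j>T}|h_j|.
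\]
If $r=0$, the last term can be omitted.
\end{lemma}

\Proof Put $f(j)=\operatorname{sgn}h_j$, $a_j=(1-r)j$, $b_j=\lambda-rj$ and $m_j=b_j-a_j=\lambda-j$. Note that $b_j\geqslant0$ for $j\leqslant T$. We first find $c\in[-1,1]$ and a function $g$, vanishing outside $\{1,\dots,T\}$, such that
\begin{equation}
b_jg(j+1)-a_jg(j)=f(j)-c,\qquad 0\leqslant j\leqslant T.\label{stein}
\end{equation}
For given $c$, the equations with $j=T,\dots,1$ determine $g(T),\dots,g(1)$. These values are continuous in $c$, nonnegative for $c=1$ and nonpositive for $c=-1$. So the remaining equation, $\lambda g(1)+c=f(0)$, holds for some $c\in[-1,1]$.

The interval $J=[-1-c,1-c]$ contains $0$ and every $f(j)-c$. We claim that, for $j\leqslant T$,
\begin{equation}
m_jg(j)\in J\quad\text{if } j\leqslant\lambda,\qquad m_jg(j+1)\in J\quad\text{if } j>\lambda.\label{claim}
\end{equation}
Multiply (\ref{stein}) by $m_j$. If $m_j>0$, this exhibits $m_jg(j+1)$ as a convex combination of $m_jg(j)$ and $f(j)-c$, with weights $a_j/b_j$ and $m_j/b_j$. If $m_j<0$, it exhibits $m_jg(j)$ as a convex combination of $m_jg(j+1)$ and $f(j)-c$, with weights $b_j/a_j$ and $-m_j/a_j$. Moreover, $|m_j|$ decreases as $j$ approaches $\lambda$ from either side, and $0\in J$. Hence (\ref{claim}) follows by induction, upwards from $g(0)=0$ and downwards from $g(T+1)=0$.

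Equation (\ref{stein}) can be written in either of the forms
\[
b_j\Delta g(j)=(f(j)-c)-m_jg(j),\qquad a_j\Delta g(j)=(f(j)-c)-m_jg(j+1).
\]
Use the first when $j\leqslant\lambda$ and the second when $j>\lambda$. In each case the coefficient on the left is at least $(1-r)\lambda$, and the right-hand side is a difference of two points of $J$. Thus $|\Delta g|\leqslant2/((1-r)\lambda)$ everywhere.

Finally, pair the differential equation with $g$. By (\ref{stein}) and $H(1)=0$,
\[
-\pair{R}{\Delta g}=\sum_{j\leqslant T}h_j(f(j)-c)=\norm H-\sum_{j>T}h_j(f(j)-c),
\]
which gives the inequality. For $r=0$, let $T\to\infty$. \qed

\begin{remark}\rm
The bound on $\Delta g$ is classical; see Barbour {\it et al.}~(1992, Lemmas 1.1.1 and 9.2.1) and Brown and Xia (2001). The induction above keeps the paper self-contained and avoids explicit formulas for $g$. In the applications, $R$ contains a small multiple of $H$, which we move to the left-hand side. This step is the dual form of the Neumann series in Barbour {\it et al.}~(2007).
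\end{remark}

\section{Application to Sums of Indicators}\label{Sind}

Let $W=\sum_{i=1}^n\II_i$, where the indicators $\II_i$ have an arbitrary joint law and $p_i=P(\II_i=1)>0$. Put $W^{(i)}=W-\II_i$. Let $\widetilde W^{(i)}$ have the law of $W^{(i)}$ given $\II_i=1$, and let $w_i=\EE|\widetilde W^{(i)}-W^{(i)}|$ under any coupling. Write
\[
F=G_W,\qquad F_i=G_{\widetilde W^{(i)}},\qquad K_i=(F_i-G_{W^{(i)}})/u,
\]
so that $\norm{K_i}\leqslant w_i$ by (\ref{two}). Taking expectations in $Wz^{W-1}=\sum_i\II_iz^{W^{(i)}}$ and in $z^W=(1+u\II_i)z^{W^{(i)}}$, we obtain
\begin{equation}
F'=\sum_ip_iF_i,\qquad F=(1+p_iu)F_i-uK_i.\label{basic}
\end{equation}
The first of these is the usual size-bias identity.

\subsection{The Parameters}

Let $\lambda_k=\sum_ip_i^k$ and $\lambda=\lambda_1$. Following UCV, take
\[
p=\lambda_3/\lambda_2,\qquad M=\lfloor\lambda_2/p^2\rfloor,\qquad \delta=\lambda_2/p^2-M,\qquad\alpha=\lambda-Mp.
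\]
We have $M\geqslant1$ because $\lambda_3^2\leqslant\lambda_2^3$, and $\alpha\geqslant0$ because $\lambda_2^2\leqslant\lambda\lambda_3$. Also,
\begin{equation}
Mp^2(1-pu)=\lambda_2-\lambda_3u-\delta p^2(1-pu),\qquad \alpha p=\sum_ip_i(p-p_i)+\delta p^2.\label{par}
\end{equation}
From now on, $Y\sim\BCP$ has these parameters and $PGF$ $G$, and $H=F-G$. Thus $H(1)=0$ and $\norm H=\dist$.

\subsection{Perturbation of the Poisson Operator}

Define
\[
d=\norm{u^2F},\qquad s_i=\norm{u^2F_i},\qquad \eta_1=\sum_ip_i(1+2p_i+4p_i^2)w_i,\qquad\theta=\frac{Mp^2}{(1-2p)\lambda}.
\]

\begin{theorem}\label{thmP}
If $p<1/2$ and $\theta<1/2$, then
\[
\dist\leqslant\frac{2}{(1-2\theta)\lambda}\bigg\{\sum_ip_i^4s_i+\frac{dMp^4}{1-2p}+(1+2p)\delta p^2+\eta_1\bigg\}.
\]
\end{theorem}

The bound in Theorem 4.1 of UCV involves the larger quantity $\theta_1=\theta/(1-2p)$ and reads
\begin{equation}
\dist\leqslant\frac{2}{(1-2\theta_1)\lambda}\bigg\{d_1\lambda_4+\frac{dMp^4}{(1-2p)^2}+(1+2p)\delta p^2+\eta_1\bigg\}.\label{UCV}
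\end{equation}

\begin{corollary}\label{cor}
Let $\max(p,\theta_1)<1/2$ and $p_*=\max_ip_i$.

\noindent{\rm(i)} Inequality (\ref{UCV}) holds with $d_1=\max_is_i$.

\noindent{\rm(ii)} With $d_1=\max_i\norm{u^2G_{W^{(i)}}}$, it holds after $\eta_1$ is multiplied by $1+8p_*^3$. This factor can be omitted if the indicators are independent, or if $2p_*^3\leqslant p\theta_1$.
\end{corollary}

\begin{remark}\label{remP}\rm
UCV print the coefficient in (ii), but their proof uses the one in (i). Indeed, their estimate of $J_3$ ends by bounding $|\EE\Delta^3g(\widetilde W^{(i)}+1)|$ by $d_1\sup|\Delta g|$, and the best constant in that inequality is $s_i$. The distinction matters. For $n=2$, $\II_1=\II_2$ and $p_1=1/10$, we have $s_i=4$, while $\norm{u^2G_{W^{(i)}}}=3.4$.

The condition $2p_*^3\leqslant p\theta_1$ holds, for instance, whenever the $p_i$ are all equal, since then $\theta_1=p/(1-2p)^2$.
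\end{remark}

\Proofof{Theorem \ref{thmP}} Let $Q_i=1-p_iu+p_i^2u^2$. Since $Q_i(1+p_iu)=1+p_i^3u^3$, the identities (\ref{basic}) give
\[
F'-\lambda F+u(\lambda_2-\lambda_3u)F=\sum_ip_i(F_i-Q_iF)=u\sum_i\big(p_iQ_iK_i-p_i^4u^2F_i\big).
\]
By (\ref{odeP}),
\[
H'-\lambda H=F'-\lambda F+\frac{Mp^2u}{1+pu}(F-H).
\]
In the coefficient of $F$, write $1/(1+pu)=1-pu+p^2u^2/(1+pu)$ and use (\ref{par}). This gives $H'-\lambda H=uR$, where
\[
R=\sum_ip_iQ_iK_i-\sum_ip_i^4u^2F_i-\delta p^2(1-pu)F+\frac{Mp^4u^2F-Mp^2H}{1+pu}.
\]
Taking norms term by term, with the help of (\ref{two}), we get
\[
\norm R\leqslant\eta_1+\sum_ip_i^4s_i+(1+2p)\delta p^2+\frac{dMp^4}{1-2p}+\theta\lambda\norm H.
\]
Lemma \ref{lem} with $r=0$ gives $\norm H\leqslant2\norm R/\lambda$. Moving $2\theta\norm H$ to the left completes the proof. \qed

\medskip
\Proofof{Corollary \ref{cor}} Part (i) follows from $\theta\leqslant\theta_1$. For (ii), the identity $u^2F_i=u^2G_{W^{(i)}}+u^3K_i$ shows that $s_i\leqslant d_1+8\norm{K_i}$. Hence $\sum_ip_i^4s_i\leqslant d_1\lambda_4+8p_*^3\eta_1$. Under independence, $K_i=0$. If $2p_*^3\leqslant p\theta_1$, the extra factor is absorbed in passing from $\theta$ to $\theta_1$, because $(1-2\theta)/(1-2\theta_1)\geqslant1+4p\theta_1\geqslant1+8p_*^3$. \qed

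\subsection{Perturbation of the Binomial Operator}

Assume that $p<1$, and put $T=\lfloor\lambda/p\rfloor=\lfloor M+\alpha/p\rfloor$ and $\theta^*=\alpha p/(q\lambda)$. For $i\neq j$, let $W^{(ij)}=W-\II_i-\II_j$. Let $\widetilde W_i^{(ij)}$ have the law of $W^{(ij)}$ given $\II_i=1$, and let $w_{ij}=\EE|\widetilde W^{(ij)}_i-W^{(ij)}|$ under any coupling. The conditional and unconditional smoothness coefficients are
\[
\widetilde d_2=\max_{i\neq j}\big\|u^2\,\EE\{z^{W^{(ij)}}\mid\II_i=\II_j=1\}\big\|,\qquad d_2=\max_{i\neq j}\norm{u^2G_{W^{(ij)}}}.
\]
In the first maximum, pairs with $P(\II_i=\II_j=1)=0$ are ignored.

\begin{theorem}\label{thmB}
If $\theta^*<1/2$, then
\begin{align*}
\dist\leqslant{}&\frac{2}{(1-2\theta^*)q\lambda}\bigg\{\sum_ip_i(1+2|p_i-p|)w_i+\delta p^2+\varepsilon\bigg\}\\
&+\frac{2}{1-2\theta^*}\big\{P(W>T)+P(Y>T)\big\},
\end{align*}
where
\[
\varepsilon=\widetilde d_2(\lambda_4-p\lambda_3)+\frac1{2\lambda_2}\sum_{i\neq j}p_ip_j|p_i-p_j|\Big[\widetilde d_2|p_i-p_j|\,|\Cov(\II_i,\II_j)|+8p_ip_jw_{ij}\Big].
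\]
If $\max_ip_i\leqslant1/4$, then $\varepsilon$ may be replaced by
\[
\varepsilon'=d_2(\lambda_4-p\lambda_3)+\sum_ip_iw_i+\frac1{2\lambda_2}\sum_{i\neq j}4p_i^2p_j^2|p_i-p_j|w_{ij}.
\]
\end{theorem}

\begin{remark}\label{remB}\rm
(i) Theorem 4.4 of UCV has $pqT$ in place of $q\lambda$, $\theta_2=\alpha/(qT)$ in place of $\theta^*$, and $2+2|p_i-p|$ in place of $1+2|p_i-p|$. Since $pT\leqslant\lambda$, each of these changes weakens the result.

(ii) Their smoothness coefficient is printed as $\max\norm{uG_{W^{(ij)}}}$, but their estimates of $R_4$ and $R_5$ use $\widetilde d_2$. They also print $4$ where $\varepsilon$ has $8$. Their own calculation gives $8$, as the factor $2$ in the definition of $R_6$ is dropped in its final estimate. Thus the bound with $\varepsilon$ contains what their argument establishes.

(iii) For $\max_ip_i\leqslant 1/4$, the bound with $\varepsilon'$ gives their inequality with the printed constant $4$ and the unconditional coefficient $d_2$. The covariance term is then unnecessary.
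\end{remark}

\Proofof{Theorem \ref{thmB}} Let $L_i=1+(p-p_i)u$. Since $L_i(1+p_iu)=1+pu-p_i(p_i-p)u^2$, the identities (\ref{basic}) give
\[
(1+pu)F'-\sum_ip_iL_iF=u\sum_ip_iL_iK_i+u^2V,\qquad V:=\sum_ip_i^2(p_i-p)F_i.
\]
By (\ref{par}), $\sum_ip_iL_i=\lambda+(\alpha p-\delta p^2)u$. Subtracting (\ref{odeB}), we obtain $(1+pu)H'-\lambda H=uR$, where
\[
R=\sum_ip_iL_iK_i+uV-\delta p^2F+\alpha pH.
\]
Apply Lemma \ref{lem} with $r=p$, and move $2\theta^*\norm H$ to the left. This gives the stated inequality with $\norm{uV}$ in place of $\varepsilon$.

To bound $\norm{uV}$, we symmetrize over pairs, as in Soon (1996), Pek\"oz {\it et al.}~(2009) and UCV. Because $p_i-p=\lambda_2^{-1}\sum_jp_j^2(p_i-p_j)$,
\begin{equation}
V=\sum_{i\neq j}c_{ij}(F_i-F_j),\qquad c_{ij}:=\frac{p_i^2p_j^2(p_i-p_j)}{2\lambda_2}=-c_{ji}.\label{sym}
\end{equation}
Note that $\sum_{i\neq j}c_{ij}(p_i-p_j)=\lambda_4-p\lambda_3$, and that all the terms of this sum are nonnegative. Put
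\[
K_{ij}=\big(G_{\widetilde W_i^{(ij)}}-G_{W^{(ij)}}\big)/u,\qquad A_{ij}=\EE\,\II_i\II_jz^{W^{(ij)}}.
\]
Then $\norm{K_{ij}}\leqslant w_{ij}$ and $\norm{u^2A_{ij}}\leqslant\widetilde d_2\{p_ip_j+\Cov(\II_i,\II_j)\}$. Take the expectation of
\begin{equation}
z^{W^{(i)}}=(1+u\II_j)z^{W^{(ij)}}\label{peel}
\end{equation}
given $\II_i=1$. This yields $F_i=G_{W^{(ij)}}+uK_{ij}+uA_{ij}/p_i$, so by (\ref{sym}),
\[
uV=\sum_{i\neq j}c_{ij}\Big(2u^2K_{ij}-\frac{p_i-p_j}{p_ip_j}\,u^2A_{ij}\Big).
\]
Taking norms, we get $\norm{uV}\leqslant\varepsilon$.

For the last assertion, take the unconditional expectation of (\ref{peel}) instead. This yields $F_i=uK_i+(1+p_ju)G_{W^{(ij)}}+p_ju^2K_{ji}$, so that
\[
uV=\sum_ip_i^2(p_i-p)u^2K_i-\sum_{i\neq j}c_{ij}\Big((p_i-p_j)u^2G_{W^{(ij)}}+2p_iu^3K_{ij}\Big).
\]
If every $p_i\leqslant1/4$, then $4p_i|p_i-p|\leqslant1$ and $16p_i\leqslant4$. Hence $\norm{uV}\leqslant\varepsilon'$. \qed

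\end{document}
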